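\documentclass[11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\SHL}{\operatorname{SHL}}
\newcommand{\mk}{\mathtt M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Existence threshold for Stationary Hastings--Levitov$(\alpha)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In Stationary Hastings--Levitov$(\alpha)$, slits arrive along the whole real
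line, and a slit arriving at $x$ has capacity $|F'(x)|^{-\alpha}$, where $F$ is
the current conformal map. Berger, Procaccia and Turner constructed the process
for $\alpha=0$. They conjectured that it is well defined for $0<\alpha<1$ and
not for $\alpha>2$. We prove that for $\alpha>0$ the process exists, as a weak
solution and without any regularization, if and only if $\alpha<1$. The
capacities in the process we construct have a finite $q$-th moment exactly when
$q<1/\alpha$. Uniqueness is not proved.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Hastings and Levitov \cite{HL98} proposed a conformal model for Diffusion
Limited Aggregation (DLA) \cite{WS81} and related growth processes. The cluster
of $n$ particles is encoded by a composition
$\Phi_n=\phi_1\circ\cdots\circ\phi_n$ of slit maps of the exterior disk. The
slit of $\phi_{n+1}$ is placed at a uniform point $e^{i\theta}$, and its length
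is proportional to $|\Phi_n'(e^{i\theta})|^{-\alpha/2}$. The value $\alpha=2$
corresponds to DLA, and a change of behavior was predicted at $\alpha=1$. When
$\alpha=0$ the maps are independent and much is known \cite{RZ05,NT12}. When
$\alpha>0$ each particle depends on the whole past through a boundary derivative
with many zeros and singularities. For this reason the rigorous theory mostly
treats regularized models, in which the derivative is read at a positive
distance from the boundary \cite{CM01,RZ05,JST15,NST24}.

Growth from an infinite line adds translation invariance, but infinitely many
particles then arrive in every time interval, and existence requires a proof. On
the lattice, Stationary DLA was constructed in \cite{PYZ20} and identified as
the limit of DLA on a long segment in \cite{MPZ22}. Berger, Procaccia and Turner
\cite{BPT22} constructed the Stationary Hastings--Levitov process $\SHL(0)$.
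Later work covers its cylindrical approximation \cite{PZ23}, its fluctuations
\cite{BP25}, the competition between trees on the cylinder \cite{CPZ25,FSZ26},
and convergence to the Brownian web \cite{CLPZ26}. These results are all for
$\alpha=0$.

The first open question in \cite{BPT22} asks for which $\alpha\ne0$ the process
$\SHL(\alpha)$ is well defined. The conjecture made there is that it is for
$\alpha\in(0,1)$ and is not for $\alpha>2$. No prediction is made for
$\alpha\in[1,2]$. To our knowledge, neither existence nor non-existence has been
proved for any $\alpha>0$. The construction in \cite{BPT22} rests on time
reversal and on $L^2$ estimates. For $\alpha>0$ the particles cannot be reversed
in time, and their capacities have heavy tails, because $F'$ vanishes at every
tip.

We show that the threshold for existence is $\alpha=1$. The main tool is the
description of a cluster by marked boundary intervals, which Chen, Procaccia and
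Zong \cite{CPZ25} developed for the one-arm domination time at $\alpha=0$,
building on the harmonic measure flow of Norris and Turner \cite{NT12}.

\subsection{Definitions}\label{ss:def}
Let $\HH$ be the upper half-plane. For $x\in\R$ and $c>0$, the slit map
\[
 S_{x,c}(z)=x+\sqrt{(z-x)^2-c},
\]
with the square root taken in $\HH$, sends $\HH$ conformally onto
$\HH\setminus[x,x+i\sqrt c\,]$. We call $c$ its capacity.

A \emph{configuration} is a set
$\Pi=\{(t_k,x_k,c_k)\}\subset(0,\infty)\times\R\times(0,\infty)$ of particles,
with distinct times $t_k$, such that every bounded set contains finitely many of
the \emph{arrivals} $(t_k,x_k)$. We write $S_k=S_{x_k,c_k}$, and $\Pi_R$ for the
set of particles with $|x_k|\le R$. We call $\Pi$ \emph{finite} if every bounded
time interval contains finitely many $t_k$. In that case we put
\[
 F^\Pi_{s,t}=S_{k_1}\circ\cdots\circ S_{k_m},
\]
where $t_{k_1}<\dots<t_{k_m}$ are the times in $(s,t]$. For a continuous
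function $\beta$, let $\Pi+\beta=\{(t_k,x_k+\beta(t_k),c_k)\}$.

Families $(F_{s,t})$ of maps converge \emph{locally uniformly} if they converge
uniformly over $0\le s\le t\le T$ and $z\in Q$, for every $T$ and every compact
$Q\subset\HH$. For real $x$, the notation $|F'(x)|$ means
$\lim_{y\downarrow0}|F'(x+iy)|$.

\begin{definition}[$\SHL(\alpha)$]\label{def:shl}
An $\SHL(\alpha)$ consists of a random configuration $\Pi$ and random maps
$F=(F_{s,t})_{0\le s\le t}$, on a probability space with a filtration $(\G_t)$
satisfying the usual conditions, such that the following hold with
$F_t=F_{0,t}$.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item The arrivals form a Poisson point process of intensity $1$. The map $F_t$
and the arrivals up to time $t$ are $\G_t$-measurable, and the later arrivals
are independent of $\G_t$.
\item Almost surely, $F^{\Pi_R}\to F$ locally uniformly as $R\to\infty$.
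\item Almost surely, $c_k=|F'_{t_k-}(x_k)|^{-\alpha}$ for every $k$.
\item For every $h\in\R$, the pair $(\Pi-h,\,F(\cdot+h)-h)$ has the law of
$(\Pi,F)$.
\end{enumerate}
The cluster at time $t$ is $\HH\setminus F_t(\HH)$.
\end{definition}

Condition (D2) is the limiting procedure that defines $\SHL(0)$ in
\cite{BPT22,BP25}. In \cite{BPT22} the map $F_{s,t}$ is also required to be a
function of the arrivals in $(s,t]$. This is not appropriate once capacities
depend on the past, and (D1) replaces it by non-anticipation. Thus an
$\SHL(\alpha)$ is a weak solution, in the sense used for stochastic equations.

\begin{definition}[Window process]\label{def:window}
Let $L\ge1$. Take Poisson arrivals of intensity $1$ on $(0,\infty)\times[0,L]$,
and assign their capacities one after another by the rule \textup{(D3)}. The
result is the window process. We denote by $\Pi^L$ its configuration shifted by
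$-U$, where $U$ is uniform on $[0,L]$ and independent of the process.
\end{definition}

\subsection{Main results}
Our first result gives existence in the conjectured range.

\begin{theorem}\label{thm:exist}
For every $\alpha\in(0,1)$ there is an $\SHL(\alpha)$ with the following two
properties. For all $T>0$ and $q\in[1,1/\alpha)$,
\begin{equation}\label{eq:moment}
 \E\sum_{t_k\le T,\ 0\le x_k\le1}c_k^q<\infty .
\end{equation}
Almost surely, for all $t\ge0$ and $z\in\HH$,
\begin{equation}\label{eq:growth}
 F_t(z)=z+\lim_{R\to\infty}\sum_{t_k\le t,\ |x_k|\le R}
 \big[F_{t_k-}(S_k(z))-F_{t_k-}(z)\big].
\end{equation}
\end{theorem}

Equation \eqref{eq:growth} is the growth condition in the axioms of
\cite{BPT22}. The construction also identifies every local limit of the window
process. Here configurations are viewed as counting measures on
$[0,\infty)\times\R\times[0,\infty]$, with the vague topology.

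\begin{theorem}\label{thm:limit}
Let $\alpha\in(0,1)$. Every sequence $L\to\infty$ has a subsequence along which
$\Pi^L$ converges in law to $\Pi-\beta$, where $(\Pi,F)$ is an $\SHL(\alpha)$ as
in Theorem \ref{thm:exist} and $\beta$ is a continuous adapted process.
\end{theorem}

The next result covers both the conjectured range $\alpha>2$ and the undecided
range $[1,2]$.

\begin{theorem}\label{thm:nonexist}
For $\alpha\ge1$ there is no $\SHL(\alpha)$. This remains true if the sets
$\Pi_R$ in \textup{(D2)} are replaced by any, possibly random, increasing
sequence of finite configurations with union $\Pi$.
\end{theorem}

In particular, it does not help to add the distant particles in another order,
or to ask only for convergence in probability in (D2). The same proof shows that
\eqref{eq:moment} is sharp.

\begin{corollary}\label{cor:tail}
For the process of Theorem \ref{thm:exist} and any $T,q>0$, the expectation in
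\eqref{eq:moment} is finite if and only if $q<1/\alpha$.
\end{corollary}

\begin{remark}
These results settle the existence part of \cite[Question 1]{BPT22} for all
$\alpha>0$. For $0<\alpha<1$ we do not prove uniqueness in law, nor that $F$ is
a function of the arrivals alone. For $\alpha\ge1$ we make no claim about
renormalized versions of the model that give up \textup{(D4)}.
\end{remark}

\subsection{Proof overview}
Following \cite{CPZ25}, we pull the boundary of the cluster back to the line and
cut it into marked intervals. A new slit contracts all the old intervals and
inserts an interval of known length. In \cite{CPZ25} the intervals represent
trees, and their lengths are martingales. For $\alpha>0$ that martingale
argument is not available, but the contraction holds whatever the size of the
slit.

We let the intervals represent sides of particles, and we measure them with the
weight $|F'|^{-p}$, where $\alpha\le p<1$. By contraction, the weighted length
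of the old intervals can only decrease. The new interval is the pull-back of a
segment lying inside $\HH$, where $|F'|$ is bounded below in terms of the height
of the cluster. The mean height is proportional to the total capacity, which in
turn grows at a rate bounded by the weighted length. This closes a linear
inequality, uniformly in the size of the window.

The marks are used a second time to pass to the limit in (D3). Convergence of
conformal maps inside $\HH$ says nothing about boundary derivatives. However,
the map extends univalently across each marked interval, and each particle
creates only three marks. So at most points the Koebe distortion theorem
compares $|F'(x)|$ with $|F'(x+iy)|$.

A distant particle acts near the origin almost as a translation by $c_k/(2x_k)$.
These translations are not absolutely summable. For $\alpha<1$ we sum them with
the ergodic Hilbert transform. A limit of windows may keep an additional drift
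from infinity, which we remove by a change of frame.

For $\alpha\ge1$ the translations do not even tend to zero. A particle landing
within distance of order $m^{-1/\alpha}$ of a tip has capacity at least $m$.
Tips have positive density and $\sum m^{-1/\alpha}=\infty$, so infinitely many
particles satisfy $c_k\ge|x_k|$. The same non-integrability at a tip drives the
one-dimensional limits found in \cite{STV19} for a model with biased attachment
points.

\subsection{Organization of the paper}
Section \ref{sec:length} contains the estimates for marked intervals. Section
\ref{sec:comp} treats infinite compositions of slit maps. Theorems
\ref{thm:exist} and \ref{thm:limit} are proved in Section \ref{sec:exist}.
Theorem \ref{thm:nonexist} and Corollary \ref{cor:tail} are proved in Section
\ref{sec:nonexist}. Appendix \ref{app} states the probabilistic tools.

\section{Estimate of weighted interval length}\label{sec:length}
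In this section all compositions are finite. We show that the derivative is
regular away from the marks, bound the effect of one particle on the weighted
length, and deduce a moment bound for the window process.

\subsection{Conventions and preliminaries}
The letter $C$ denotes a finite constant that may change from line to line. It
never depends on $L$.

\begin{lemma}\label{lem:slit}
Let $S=S_{x,c}$ and $z\in\HH$. Write $z-x=u+iy$ and $S(z)-x=u_1+iy_1$.
\begin{enumerate}
\item We have $y_1^2-y^2=c\,y_1^2/(y_1^2+u^2)$. In particular $y_1>y$.
\item We have $|S'(z)|\ge y/y_1$.
\item The map $S$ extends by reflection to a univalent function on
$\mathbb C\setminus[x-\sqrt c,x+\sqrt c\,]$. For complex $\zeta$ with
$|\zeta-x|\ge2\sqrt c$,
\[
 \Big|S(\zeta)-\zeta+\frac{c}{2(\zeta-x)}\Big|\le\frac{c^2}{|\zeta-x|^3},
 \qquad |S'(\zeta)-1|\le\frac{c}{|\zeta-x|^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
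The identity $(u_1+iy_1)^2=(u+iy)^2-c$ gives $u_1y_1=uy$ and
$y_1^2-u_1^2=y^2-u^2+c$. Eliminating $u_1$ proves (1). It follows that
$|u_1|/y_1\le|u|/y$, so
\[
 |S'(z)|^2=\frac{u^2+y^2}{u_1^2+y_1^2}\ge\frac{y^2}{y_1^2}.
\]
For (3), expand $S(\zeta)=x+(\zeta-x)\sqrt{1-c/(\zeta-x)^2}$ and
$S'(\zeta)=(1-c/(\zeta-x)^2)^{-1/2}$ in binomial series.
\end{proof}

Let $F$ be a finite composition of slit maps, and let $V(F)$ be the sum of their
capacities. Then $F$ is continuous on $\overline\HH$, and
$F(z)=z-V(F)/(2z)+O(|z|^{-2})$ at infinity. The function $v=\im F|_{\R}$ is
nonnegative and has compact support. The bounded harmonic function
$\im F(z)-\im z$ is the Poisson integral of $v$. Taking $z=iy$ and letting
$y\to\infty$ gives
\begin{equation}\label{eq:mass}
 \int_\R v(x)\,dx=\frac\pi2V(F).
\end{equation}
The Poisson integral at $x+iy$ is at most $v^*(x)$, the Hardy--Littlewood
maximal function. Hence Lemma \ref{lem:slit}(2) and the chain rule give
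\begin{equation}\label{eq:lower}
 |F'(x+iy)|\ge\frac{y}{\im F(x+iy)}\ge\frac{y}{y+v^*(x)}.
\end{equation}
The first inequality is a familiar one for Loewner chains.

The function $\log F'$ is holomorphic in $\HH$ and is $O(|z|^{-2})$ at infinity.
Since $F'$ is algebraic, $\log F'$ has finitely many singularities on $\R$, each
at worst logarithmic. Cauchy's theorem therefore gives
\begin{equation}\label{eq:logzero}
 \int_\R\log|F'(x)|\,dx=0 .
\end{equation}

\subsection{Marked intervals}
Let $S=S_{x,c}$ and $\ell=\sqrt c$. The map $S$ sends
$\R\setminus[x-\ell,x+\ell]$ onto $\R\setminus\{x\}$. Its inverse there is
\begin{equation}\label{eq:inverse}
 g(u)=x+\operatorname{sgn}(u-x)\sqrt{(u-x)^2+c},\qquad 0<g'(u)<1 .
\end{equation}
This is the half-plane form of the contraction in \cite[Lemma 2.2(1)]{CPZ25}.
The next definition adapts the marked configurations of that paper.

\begin{definition}[Marks]
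The marks of a finite composition are defined by $\mk(\mathrm{id})=\emptyset$
and
\[
 \mk(F\circ S)=g\big(\mk(F)\setminus\{x\}\big)\cup\{x-\ell,\ x,\ x+\ell\}.
\]
The components of $\R\setminus\mk(F)$ are the marked intervals of $F$.
\end{definition}

A composition of $m$ slit maps has at most $3m$ marks.

\begin{lemma}\label{lem:koebe}
Let $J$ be a bounded open interval containing no mark of $F$, and let $D_J$ be
the open disk with diameter $J$. Then $F|_{D_J\cap\HH}$ extends to a univalent
function on $D_J$. Consequently, if $\operatorname{dist}(u,\mk(F))\ge r$ for a
real $u$, then $0<|F'(u)|<\infty$ and
\begin{equation}\label{eq:koebe}
 \big|\log|F'(u+iy)|-\log|F'(u)|\big|\le 7y/r,\qquad 0<y\le r/2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds for the identity. Assume it for $F$, and let $J$ contain
no mark of $F\circ S$.

Suppose that $J$ lies in $(x-\ell,x)$ or in $(x,x+\ell)$. On $D_J$ the function
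$c-(z-x)^2$ is injective and has positive real part. So
$x+i\sqrt{c-(z-x)^2}$, with the principal root, is a univalent extension of $S$
to $D_J$ with values in $\HH$. As $F$ is univalent on $\HH$, the claim follows.

Otherwise $J$ is disjoint from $[x-\ell,x+\ell]$. Then $S$ is univalent on
$D_J$, and $S(J)$ is an interval containing no mark of $F$. It suffices to show
that $S(D_J)\subset D_{S(J)}$, which is a standard step in one-dimensional
dynamics (see \cite{dMvS93}). Let $\omega(z,J)$ be the harmonic measure of $J$
in $\HH$, so that $D_J\cap\HH=\{z:\omega(z,J)>1/2\}$. The bounded harmonic
function $\omega(S(z),S(J))-\omega(z,J)$ tends to $0$ on $J$, and has
nonnegative lower limits on $\R\setminus\overline J$. It is therefore
nonnegative. This proves the inclusion for the upper half of $D_J$, and
reflection gives the rest.

Finally, take $J=(u-r,u+r)$ and $\rho=y/r\le1/2$. By the Koebe distortion
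theorem, $|F'(u+iy)/F'(u)|$ lies between $(1-\rho)/(1+\rho)^3$ and
$(1+\rho)/(1-\rho)^3$. This gives \eqref{eq:koebe}.
\end{proof}

Almost surely no particle of the window process lands on a mark, so that process
is well defined.

\subsection{Negative moment estimate}
For $p\in(0,1)$, define the excess weighted length
\[
 W_p(F)=\int_\R\big(|F'(u)|^{-p}-1\big)\,du .
\]
Put $\psi(s)=e^{-ps}-1+ps\ge0$. By \eqref{eq:logzero} and calculus,
\begin{equation}\label{eq:psi}
 W_p(F)=\int_\R\psi(\log|F'(u)|)\,du,\qquad
 e^{-ps}\le2\psi(s)+2,\qquad p|s|\le\psi(s)+1 .
\end{equation}

\begin{lemma}\label{lem:onestep}
Let $p\in(0,1)$ and $\gamma=2p/(1+p)<1$. For all $x\in\R$ and $c>0$,
\[
 W_p(F\circ S_{x,c})\le W_p(F)+\frac4{1-p}\big(1+c+v^*(x)^\gamma\big).
\]
\end{lemma}

\begin{proof}
We treat the old intervals first. For $K>\ell$, a change of variables and
\eqref{eq:inverse} give
\[
 \int_{\ell<|u-x|<K}|(F\circ S)'(u)|^{-p}du
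 =\int_{|u-x|<\sqrt{K^2-c}}|F'(u)|^{-p}g'(u)^{1+p}du
 \le\int_{|u-x|<K}|F'(u)|^{-p}du .
\]
Now take a point $x+u$ of the new interval, so that $|u|<\ell$, and put
$y=\sqrt{c-u^2}$. Then $S(x+u)=x+iy$ and $|S'(x+u)|=|u|/y$. By \eqref{eq:lower},
\[
 |(F\circ S)'(x+u)|\ge\frac{|u|}{\ell+v^*(x)} .
\]
Hence the weighted length of the new interval is at most
\[
 \frac2{1-p}\,\ell^{1-p}(\ell+v^*(x))^p
 \le\frac2{1-p}\big(\ell+\ell^{1-p}v^*(x)^p\big).
\]
We have $\ell\le1+c$. Young's inequality with exponents $2/(1-p)$ and $2/(1+p)$
gives $\ell^{1-p}v^*(x)^p\le c+v^*(x)^\gamma$. Add the two contributions,
subtract $2K$, and let $K\to\infty$.
\end{proof}

\begin{proposition}\label{prop:moment}
Let $\alpha\in(0,1)$ and $q\in[1,1/\alpha)$. There is $C=C(\alpha,q)$ such that
the maps $F_t$ of the window process satisfy
\[
 \E\int_0^L\Big(|F_t'(x)|^{-\alpha q}+\big|\log|F_t'(x)|\big|\Big)dx
 \le CLe^{Ct},\qquad t\ge0,\ L\ge1 .
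\]
\end{proposition}

\begin{proof}
Take $p=\alpha q$. Let $F$ be the map after $m$ particles, and put
$Y_m=L+W_p(F)+V(F)$. The next particle lands at a uniform $x\in[0,L]$ and has
capacity $|F'(x)|^{-\alpha}$. By Lemma \ref{lem:onestep}, the conditional
expectation of $Y_{m+1}-Y_m$ given the first $m$ particles is at most
\[
 \frac CL\int_0^L\big(1+|F'(x)|^{-\alpha}+v^*(x)^\gamma\big)\,dx .
\]
Since $|F'|^{-\alpha}\le1+|F'|^{-p}$, \eqref{eq:psi} gives
$\int_0^L|F'|^{-\alpha}\le3L+2W_p(F)$. The weak $(1,1)$ maximal inequality,
\eqref{eq:mass} and $\gamma<1$ give
\[
 \int_0^Lv^*(x)^\gamma dx
 \le L+\int_1^\infty\gamma\lambda^{\gamma-1}\Leb\{v^*>\lambda\}\,d\lambda
 \le L+CV(F).
\]
Thus $\E Y_{m+1}\le(1+C/L)\E Y_m$, and $\E Y_m\le L(1+C/L)^m$. The number of
particles at time $t$ is Poisson with mean $Lt$, and is independent of the
sequence of positions. Therefore $\E W_p(F_t)\le Le^{Ct}$, and \eqref{eq:psi}
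finishes the proof.
\end{proof}

\section{Convergence of infinite compositions}\label{sec:comp}
We split the action of a distant slit into a horizontal translation and a
summable remainder. The remainders are handled by a deterministic argument. The
translations are summed using stationarity.

\subsection{Compositions in a moving frame}
Put $a(x)=x/(2(1+x^2))$. For a finite configuration $\Pi$, define its
displacement by
\[
 B^\Pi(t)=\sum_{t_k\le t}c_k\,a(x_k).
\]

\begin{definition}[Admissible pairs]\label{def:adm}
Let $\Pi$ be a configuration and $B$ a real c\`adl\`ag function with $B(0)=0$.
The pair $(\Pi,B)$ is admissible if $\sum_{t_k\le T}c_k/(1+x_k^2)<\infty$ for
all $T$, and $B$ jumps by $c_ka(x_k)$ at each $t_k$ and has no other jumps.

Admissible pairs $(\Pi^n,B^n)$ converge to $(\Pi,B)$ if $B^n\to B$ locally
uniformly and the following hold for every $T$.
\begin{enumerate}[label=\textup{(\roman*)}]
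\item For every $R\notin\{|x_k|\}$, the particles of $\Pi^n_R$ and of $\Pi_R$ up
to time $T$ have the same times once $n$ is large, and the corresponding
positions and capacities converge.
\item $\lim_{R\to\infty}\limsup_{n\to\infty}
\sum_{t^n_k\le T,\,|x_k^n|>R}c^n_k/(x^n_k)^2=0$.
\end{enumerate}
\end{definition}

For an admissible pair, put $\varphi_k(z)=S_k(z-B(t_k))+B(t_k-)$. Let
$\Psi^R_{s,t}$ be the composition of the $\varphi_k$ with $s<t_k\le t$ and
$|x_k|\le R$, the earliest being outermost.

\begin{lemma}\label{lem:comp}
For every admissible pair, $\Psi^R$ converges locally uniformly as $R\to\infty$
to a family $\Psi$ of univalent self-maps of $\HH$. The maps
$F^{\Pi,B}_{s,t}(z)=\Psi_{s,t}(z+B(t))-B(s)$ have the following properties.
\begin{enumerate}
\item If $(\Pi^n,B^n)$ converges to $(\Pi,B)$, then
$F^{\Pi^n,B^n}\to F^{\Pi,B}$ locally uniformly.
\item If $\Pi$ is finite and $B=B^\Pi+\beta$ with $\beta$ continuous, then
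\[
 F^{\Pi,B}_{s,t}(z)=F^{\Pi+\beta}_{s,t}(z+\beta(t))-\beta(s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T$, consider only particles with $t_k\le T$, and suppose that $|B|\le K$ on
$[0,T]$. Then $c_k|a(x_k)|\le2K$, so $c_k\le8K|x_k|$ when $|x_k|\ge1$. With
$\zeta=z-B(t_k)$ we have
\[
 \varphi_k(z)-z=S_k(\zeta)-\zeta-c_ka(x_k).
\]
Let $d$ be the hyperbolic distance in $\HH$. By Lemma \ref{lem:slit}, for each
compact $Q\subset\HH$ there are $R_0$ and $C$, depending only on $K$ and $Q$,
such that
\begin{equation}\label{eq:far}
 d(\varphi_k(z),z)\le Cc_k/x_k^2,\qquad z\in Q,\ |x_k|>R_0 .
\end{equation}
In particular $\sigma=\sum_kd(\varphi_k(i),i)$ is finite.

Holomorphic self-maps of $\HH$ do not increase $d$. So
$d(f_1\circ f_2(i),i)\le d(f_1(i),i)+d(f_2(i),i)$ for any two of them. Hence
every composition of distinct $\varphi_k$ sends the closed ball of radius $\rho$
about $i$ into the closed ball $Q$ of radius $\rho+\sigma$. If one more map is
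inserted into such a composition $f_1\circ f_2$, then
\[
 d\big(f_1\circ\varphi_k\circ f_2(z),\,f_1\circ f_2(z)\big)
 \le d\big(\varphi_k(f_2(z)),f_2(z)\big).
\]
Inserting the maps one at a time and using \eqref{eq:far}, we obtain
\begin{equation}\label{eq:cauchy}
 d\big(\Psi^{R'}_{s,t}(z),\Psi^R_{s,t}(z)\big)
 \le C\sum_{|x_k|>R}\frac{c_k}{x_k^2},\qquad R'>R>R_0,\quad d(z,i)\le\rho .
\end{equation}
This proves convergence. The limits satisfy $\im\Psi_{s,t}(z)\ge\im z$, so they
are not constant, and they are univalent by Hurwitz's theorem.

In the setting of (1), the numbers $K$ and $\sigma$ are bounded for large $n$,
by (i), (ii) and \eqref{eq:far}. So \eqref{eq:cauchy} holds with common
constants, and by (ii) its right side is small for large $R$ and $n$. For fixed
$R\notin\{|x_k|\}$, the finite compositions converge by (i). This proves (1).

For (2), let $\widehat S_k=S_{x_k+\beta(t_k),c_k}$. Then
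$\varphi_k(z)=\widehat S_k(z-B^\Pi(t_k))+B^\Pi(t_k-)$. The inner translations
cancel on composing, which gives
$\Psi_{s,t}(z)=F^{\Pi+\beta}_{s,t}(z-B^\Pi(t))+B^\Pi(s)$.
\end{proof}

\subsection{The horizontal displacement}
We now write $B_R=B^{\Pi_R}$.

\begin{lemma}\label{lem:pv}
Let the arrivals of $\Pi$ be as in \textup{(D1)}. Suppose that
$c_k=w_{t_k}(x_k)$ for a predictable field $w\ge0$, that the law of $(\Pi,w)$ is
invariant under spatial shifts, and that \eqref{eq:moment} holds for some $T>0$
and $q\in(1,2]$.
\begin{enumerate}
\item Almost surely, $\sum_{t_k\le T,\,R<|x_k|\le R'}c_k/|x_k|\to0$ whenever
$R\to\infty$ and $R'/R\to1$.
\item Let $Z$ be a predictable process with values in the unit ball of a
separable Hilbert space. Then $I_R(t)=\int_0^tZ\,dB_R$ converges almost surely
as $R\to\infty$, uniformly in $t\le T$. Moreover
$\E\sup_{t\le T}\|I_R(t)\|\le C$, with $C$ independent of $R$ and $Z$.
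\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(R)=\sum_{t_k\le T,\,|x_k|\le R}c_k$. By Birkhoff's theorem, $N(R)/R$ has
a finite limit. The sum in (1) is at most $(N(R')-N(R))/R$, which proves (1).

For (2), first take $R=n+\frac12$ with $n\ge0$ an integer, and write
\[
 I_R(t)=M_n(t)+\int_0^tZ_s\,h_n(s)\,ds,\qquad
 h_n(s)=\int_{-R}^Rw_s(x)a(x)\,dx ,
\]
where $M_n$ is a martingale. The variables $X_j(s)=\int_{j-1/2}^{j+1/2}w_s(x)dx$
form a stationary sequence. By the compensation formula, the expectation in
\eqref{eq:moment} equals $\E\int_0^T\int_0^1w_s(x)^qdx\,ds$. So
$\int_0^T\E X_0(s)^qds<\infty$.

For $j\ne0$ and $|x-j|\le\frac12$ we have $|a(x)-1/(2j)|\le C/j^2$. Thus
$h_n-\frac12\sum_{0<|j|\le n}X_j/j$ is a partial sum of a series dominated by
$C\sum_jX_j/(1+j^2)$. By Theorem \ref{thm:cotlar}, $h_n(s)$ converges almost
surely for almost every $s$, and $\E\int_0^T\sup_n|h_n(s)|\,ds<\infty$. By
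dominated convergence, $\int_0^tZ_sh_n(s)\,ds$ converges almost surely,
uniformly in $t\le T$.

For $n'>n$, inequality \eqref{eq:bdg} gives
\[
 \E\sup_{t\le T}\|M_{n'}(t)-M_n(t)\|^q
 \le C\,\E\sum_{t_k\le T,\,|x_k|>n}|c_ka(x_k)|^q\le C(1+n)^{1-q},
\]
and likewise $\E\sup_{t\le T}\|M_n(t)\|^q\le C$. The first bound is summable
along $n_m=\lceil m^{2/(q-1)}\rceil$, so $M_{n_m}$ converges uniformly almost
surely. Since $n_{m+1}/n_m\to1$, part (1) extends the convergence of $I_R$ to
all real $R$. The bounds above also give the moment estimate for half-integer
$R$. Rounding $R$ to a half-integer changes $I_R$ by a process whose supremum
has bounded expectation.
\end{proof}

\section{Existence for \texorpdfstring{$\alpha<1$}{alpha<1}}\label{sec:exist}
Here we prove Theorems \ref{thm:exist} and \ref{thm:limit}. We take a joint
limit of the window process and its displacement, verify the rule for the
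capacities, and remove the drift from infinity. Throughout, $\alpha\in(0,1)$,
and $q\in(1,2]$ is fixed with $\alpha q<1$.

\subsection{Tightness}
For $f\ge0$ and $x\in\R$ we have $\E f(x-U)\le L^{-1}\int f$. The compensation
formula and Proposition \ref{prop:moment} therefore show that the particles of
$\Pi^L$ satisfy
\begin{equation}\label{eq:intensity}
 \E\sum_{t_k\le T}f(x_k)\big(1+c_k^{q'}+|\log c_k|\big)
 \le C(T,q')\int_\R f(x)\,dx,\qquad 1\le q'<1/\alpha .
\end{equation}
In particular, for $R\ge1$,
\begin{equation}\label{eq:tau}
 \tau^L_{T,R}:=\sum_{t_k\le T,\,|x_k|>R}
 \Big(\frac{c_k}{x_k^2}+\frac{c_k^q}{|x_k|^q}\Big)
 \quad\text{satisfies}\quad \E\,\tau^L_{T,R}\le C(T)R^{1-q}.
\end{equation}

\begin{lemma}\label{lem:tight}
Let $B^L=B^{\Pi^L}$. Along any sequence $L\to\infty$, the pairs $(\Pi^L,B^L)$
are tight for the product of the vague and Skorokhod topologies. Every limit in
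law of $\Pi^L$ is a configuration that has Poisson arrivals and satisfies
\eqref{eq:moment} for all exponents in $[1,1/\alpha)$.
\end{lemma}

\begin{proof}
The window $[-U,L-U]$ contains any given bounded interval with probability
tending to $1$. So $\Pi^L$ is tight, and every limit has Poisson arrivals. By
\eqref{eq:intensity} and Fatou's lemma, the limiting capacities lie in
$(0,\infty)$ and satisfy \eqref{eq:moment}.

Include $U$ in the initial $\sigma$-field, and decompose
\[
 B^L=B^L_R+A^L_R+M^L_R .
\]
Here $B^L_R$ is the displacement due to the particles with $|x_k|\le R$, the
process $A^L_R$ is the compensator of $B^L-B^L_R$, and $M^L_R$ is a martingale.

Fix $R$. Along a subsequence where $\Pi^L$ converges in law, so does $B^L_R$,
because the limiting arrivals have distinct positive times and avoid $|x|=R$.
Hence $B^L_R$ is tight.

Next, $A^L_R(t)=\int_0^tb(s)\,ds$ with
\[
 b(s)=\int_0^L|F_s'(x)|^{-\alpha}\,a(x-U)\,\mathbf 1_{\{|x-U|>R\}}\,dx ,
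\]
where $F_s$ is the unshifted window process. The function $a$ is a multiple of
the conjugate Poisson kernel. By the theorem of M.~Riesz, convolution with $a$
is bounded on $L^q(\R)$, and hence so is convolution with
$a\mathbf 1_{\{|x|>R\}}$. Averaging over $U$ and applying Proposition
\ref{prop:moment}, we get $\E\int_0^T|b(s)|^qds\le C(R,T)$. Since
\[
 |A^L_R(t)-A^L_R(s)|\le|t-s|^{1-1/q}\,\|b\|_{L^q[0,T]},\qquad s,t\le T,
\]
the processes $A^L_R$ are tight in the space of continuous functions.

Finally, \eqref{eq:bdg} and \eqref{eq:tau} give
$\E\sup_{t\le T}|M^L_R(t)|^q\le C(T)R^{1-q}$. Fact (b) of Appendix \ref{app} now
shows that $B^L$ is tight.
\end{proof}

\subsection{Identification of the limit}
Choose a subsequence $L_n\to\infty$ along which
$(\Pi^n,B^n):=(\Pi^{L_n},B^{L_n})$ and the variables
$(\tau^{L_n}_{T,R})_{T,R\in\N}$ converge jointly in law. By Skorokhod's
representation theorem we may assume that they converge almost surely. Let
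$(\Pi,B)$ be the limit of $(\Pi^n,B^n)$. The limit of $\tau^{L_n}_{T,R}$ is
nonincreasing in $R$, and its mean is at most $C(T)R^{1-q}$. So, almost surely,
\begin{equation}\label{eq:tails}
 \lim_{R\to\infty}\limsup_{n\to\infty}\tau^{L_n}_{T,R}=0
 \qquad\text{for all }T .
\end{equation}

\begin{proposition}\label{prop:limit}
The pair $(\Pi,B)$ is almost surely admissible. The pair $(\Pi,F^{\Pi,B})$
satisfies \textup{(D1)}, \textup{(D3)} and \textup{(D4)}, where $(\G_t)$ is the
usual augmentation of the filtration generated by $(\Pi,B)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Convergence of the maps.}
There are time changes $\lambda_n$, converging to the identity, such that
$B^n\circ\lambda_n\to B$ locally uniformly. Each particle $(t_k,x_k,c_k)$ of
$\Pi$ is a limit of particles $(t^n_k,x^n_k,c^n_k)$ of $\Pi^n$. The jump of
$B^n\circ\lambda_n$ at $\lambda_n^{-1}(t^n_k)$ tends to $c_ka(x_k)\ne0$, and
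hence so does the jump of $B$ at that time. These times tend to $t_k$, and $B$
is c\`adl\`ag. Therefore $\lambda_n^{-1}(t^n_k)=t_k$ for large $n$, and $B$
jumps by $c_ka(x_k)$ at $t_k$.

At any other fixed time, jumps of $B^n\circ\lambda_n$ can come only from
particles whose positions tend to infinity. By \eqref{eq:tails} these jumps tend
to $0$. Also, \eqref{eq:tails} gives the summability required in Definition
\ref{def:adm}. Thus $(\Pi,B)$ is admissible, and the time-changed pairs converge
to it in the sense of that definition. Put $F=F^{\Pi,B}$. By Lemma
\ref{lem:comp},
\begin{equation}\label{eq:maps}
 F^{\Pi^n}_{\lambda_n(s),\lambda_n(t)}\to F_{s,t}
 \quad\text{locally uniformly.}
\end{equation}
In particular, $f^n_k:=F^{\Pi^n}_{0,t^n_k-}$ converges to $F_{t_k-}$ uniformly
on compact subsets of $\HH$.

\smallskip
\textbf{Step 2. The capacities.}
At time $t$ the window process has on average at most $3Lt$ marks. So the
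expected number of particles that land by time $T$ within distance $r$ of a
current mark is at most $\int_0^T6rLt\,dt=3rLT^2$. After the shift, each of them
lies in $[-R,R]$ with probability at most $2R/L$. By \eqref{eq:koebe}, with
probability at least $1-6rRT^2$, every particle of $\Pi^n_R$ up to time $T$
satisfies
\[
 \big|\log c^n_k+\alpha\log|(f^n_k)'(x^n_k+iy)|\big|\le7y/r,
 \qquad 0<y\le r/2 .
\]
With at least the same probability this holds for infinitely many $n$. In that
case \eqref{eq:maps} gives
\[
 \big|\log c_k+\alpha\log|F_{t_k-}'(x_k+iy)|\big|\le7y/r,\qquad 0<y\le r/2,
\]
for all particles of $\Pi$ with $t_k<T$ and $|x_k|<R$. Let $y\downarrow0$, then
$r\downarrow0$, and then $R,T\to\infty$. This proves (D3).

\smallskip
\textbf{Step 3. Non-anticipation.}
The map $F_t$ is a measurable function of $(\Pi,B)$ up to time $t$. A fixed $t$
is almost surely not an arrival time, so the restrictions of $(\Pi^n,B^n)$ to
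$[0,t]$ converge. Let $H$ be a bounded continuous function of this restriction,
and let $f\ge0$ be continuous with compact support in $(t,\infty)\times\R$.
Given $U$ and the past at time $t$, the later arrivals of $\Pi^n$ are Poisson in
the window. Letting $n\to\infty$, we obtain
\[
 \E\big[H\,e^{-\sum_kf(t_k,x_k)}\big]
 =\E[H]\,\exp\Big(-\iint(1-e^{-f})\,dx\,ds\Big).
\]
The support of $f$ lies strictly after $t$, so the independence extends to the
augmented filtration. This proves (D1).

\smallskip
\textbf{Step 4. Stationarity.}
For $h\in\R$, define the shift of an admissible pair by
\begin{equation}\label{eq:shift}
 \theta_h(\Pi,B)=\Big(\Pi-h,\ \ t\mapsto B(t)+
 \sum_{t_k\le t}c_k\big(a(x_k-h)-a(x_k)\big)\Big).
\end{equation}
Since $|a(x-h)-a(x)|\le C(h)/(1+x^2)$, the map $\theta_h$ preserves
admissibility and convergence. On $(\Pi^n,B^n)$ it has the effect of replacing
$U$ by $U+h$, which changes the law by at most $|h|/L_n$ in total variation.
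Hence $\theta_h(\Pi,B)$ has the law of $(\Pi,B)$. The identity
$F^{\theta_h(\Pi,B)}=F^{\Pi,B}(\cdot+h)-h$ holds for $(\Pi^n,B^n)$, and it
passes to the limit by Lemma \ref{lem:comp}(1). This proves (D4).
\end{proof}

\subsection{Removal of the drift}
For an adapted family $F$ of the kind above, we use the predictable field
\begin{equation}\label{eq:w}
 w_t(x)=\limsup_{m\to\infty}|F'_{t-}(x+i/m)|^{-\alpha}.
\end{equation}
Under (D3) we have $c_k=w_{t_k}(x_k)$.

\begin{proof}[Proof of Theorems \ref{thm:exist} and \ref{thm:limit}]
Let $(\Pi,B)$ and $F$ be as in Proposition \ref{prop:limit}. By Lemma
\ref{lem:pv}(2) with $Z=1$, the functions $B_R$ converge locally uniformly,
almost surely. Their limit has the same jumps as $B$. So
$\beta=B-\lim_RB_R$ is continuous and adapted, with $\beta(0)=0$. Define
\[
 \widehat\Pi=\Pi+\beta,\qquad
 \widehat F_{s,t}(z)=F_{s,t}(z-\beta(t))+\beta(s).
\]
Since $\Pi^n\to\widehat\Pi-\beta$, it is enough to show that
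$(\widehat\Pi,\widehat F)$ is an $\SHL(\alpha)$ satisfying \eqref{eq:moment} and
\eqref{eq:growth}.

\smallskip
\textbf{Step 1. The axioms.}
The process $\beta$ is predictable. So the arrivals of $\widehat\Pi$ have
compensator $dt\,dx$, and fact (c) of Appendix \ref{app} gives (D1). We have
$\widehat F'_{t_k-}(x_k+\beta(t_k)+iy)=F'_{t_k-}(x_k+iy)$, which gives (D3).

By Lemma \ref{lem:pv}(1), replacing the cutoff $|x_k|\le R$ by $|x_k-h|\le R$
does not change $\lim_RB_R$. So $\theta_h$ adds the same series, the one in
\eqref{eq:shift}, to both $B$ and $\lim_RB_R$. It therefore leaves $\beta$
unchanged, and (D4) follows from the invariance of the law of $(\Pi,B)$.

For (D2), let $\Gamma_R$ consist of the particles of $\Pi$ with
$|x_k+\beta(t_k)|\le R$, so that $\Gamma_R+\beta=\widehat\Pi_R$. As $\beta$ is
locally bounded, Lemma \ref{lem:pv}(1) shows that $B^{\Gamma_R}-B_R\to0$ locally
uniformly. Hence the admissible pairs $(\Gamma_R,B^{\Gamma_R}+\beta)$ converge
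to $(\Pi,B)$. The two parts of Lemma \ref{lem:comp} give
\[
 F^{\widehat\Pi_R}_{s,t}(z+\beta(t))-\beta(s)\to F_{s,t}(z)
 \quad\text{locally uniformly},
\]
which is (D2).

\smallskip
\textbf{Step 2. The moments.}
By the ergodic theorem for nonnegative stationary sequences, the expectation in
\eqref{eq:moment} with exponent $q'$ is the mean of
$\lim_R(2R)^{-1}\sum_{t_k\le T,\,|x_k|\le R}c_k^{q'}$. This limit is the same
for $\Pi$ and $\widehat\Pi$, because $\beta$ is bounded on $[0,T]$. So
\eqref{eq:moment} follows from Lemma \ref{lem:tight}.

\smallskip
\textbf{Step 3. The growth condition.}
We now drop the hats, and let $B_R$ and $w$ refer to the new process. Write
$F^R_t=F^{\Pi_R}_{0,t}$. Fix $T$ and an open disk $Q$ with closure in $\HH$. For
$t_k\le T$, define $e_k$ on $Q$ by
\[
 F_{t_k-}(S_k(z))-F_{t_k-}(z)=F'_{t_k-}(z)\,c_ka(x_k)+e_k(z),
\]
and define $e^R_k$ in the same way from $F^R$.

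By \eqref{eq:moment} and stationarity, the sums of $c_k/x_k^2$ and of
$(c_k/|x_k|)^q$ over $t_k\le T$ are almost surely finite. Since $q\le2$, so is
the sum of $c_k^2/x_k^2$. By (D2), the maps $F_{s-}$ and $F^R_{s-}$ are bounded
on compact sets, uniformly in $s\le T$ and $R$. Taylor's formula and Lemma
\ref{lem:slit}(3) then give, for all but finitely many $k$,
\[
 \sup_Q|e_k|+\sup_R\sup_Q|e^R_k|\le C(c_k+c_k^2)/x_k^2,
\]
with a random constant $C$. Moreover $e^R_k\to e_k$ for each $k$. So the sums of
$e_k$ and of $e^R_k$ over $\{t_k\le t,\ |x_k|\le R\}$ converge to a common
limit, uniformly on $[0,T]\times Q$.

Regard $Z_s=F'_{s-}$ as a predictable process in $L^2(Q)$. It is almost surely
bounded on $[0,T]$. Applying Lemma \ref{lem:pv}(2) to
$K^{-1}Z\mathbf 1_{\{\|Z\|\le K\}}$ for each $K\in\N$, we see that
$\int_0^tZ\,dB_R$ converges almost surely. Hence the sum in \eqref{eq:growth}
converges almost surely in $L^2(Q)$, uniformly in $t\le T$.

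The corresponding sum for $F^R$ telescopes to $F^R_t(z)-z$. Up to terms tending
to zero, the two sums differ by $\int_0^tZ^R\,dB_R$, where
$Z^R_s=F'_{s-}-(F^R_{s-})'$. The moment bound in Lemma \ref{lem:pv}(2) gives,
for $\varepsilon,\delta>0$,
\[
 \P\Big(\sup_{t\le T}\Big\|\int_0^tZ^RdB_R\Big\|>\delta\Big)
 \le\P\Big(\sup_{s\le T}\|Z^R_s\|>\varepsilon\Big)+\frac{C\varepsilon}{\delta}.
\]
By (D2), the first term on the right tends to $0$. Since $\varepsilon$ is
arbitrary, the limit of the sum in \eqref{eq:growth} is $F_t(z)-z$. For
holomorphic functions, convergence in $L^2(Q)$ implies pointwise convergence.
Covering $\HH$ by countably many disks completes the proof.
\end{proof}

\section{Non-existence for \texorpdfstring{$\alpha\ge1$}{alpha>=1}}
\label{sec:nonexist}
This section proves Theorem \ref{thm:nonexist} and Corollary \ref{cor:tail}.
Convergence of the compositions limits the size of distant particles. It also
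forces each tip to persist for a positive time, and tips produce large
particles.

Let $\alpha>0$, and assume (D1), (D3) and (D4). Assume also that
$\Pi^1\subset\Pi^2\subset\cdots$ are finite configurations with union $\Pi$, and
that almost surely $F^j:=F^{\Pi^j}\to F$ locally uniformly. Then the maps
$F_{s,t}$ and $F_{t-}$ are univalent self-maps of $\HH$. They satisfy
$F_t=F_s\circ F_{s,t}$ and $F_{t_k}=F_{t_k-}\circ S_k$, and $F_{t-}=F_t$ for
$t\notin\{t_k\}$. The next two lemmas are deterministic.

\begin{lemma}\label{lem:small}
For every $T$, only finitely many particles have $t_k\le T$ and $c_k\ge|x_k|$.
\end{lemma}

\begin{proof}
Choose $j$ such that $|F^{j'}_{s,t}(i)-F^j_{s,t}(i)|\le1/10$ for all $j'\ge j$
and $s\le t\le T$. Let particle $k$ lie in $\Pi^{j'}\setminus\Pi^j$, with
$t_k\le T$. Taking $t=t_k$ and $s$ just below $t_k$, we get
$|S_k(i)-i|\le1/10$. Therefore
\[
 c_k=\big|(i-x_k)^2-(S_k(i)-x_k)^2\big|\le(2|x_k|+3)/10,
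\]
which is less than $|x_k|$ when $|x_k|\ge1$.
\end{proof}

\begin{lemma}\label{lem:tip}
For every particle $k$ there are $\delta>0$ and $K\ge8$ with the following
property. For each $t\in(t_k,t_k+\delta)$ there is a real $\xi_t$ with
$|\xi_t-x_k|\le1/8$, such that
\[
 |F_t'(x)|\le K|x-\xi_t|\qquad\text{for all real $x$ with }|x-\xi_t|\le1/K .
\]
\end{lemma}

\begin{proof}
We may assume that $x_k=0$. Let $\varepsilon=10^{-3}$. Choose $j$ such that
$|F^{j'}_{s,t}(i)-F^j_{s,t}(i)|\le\varepsilon$ for all $j'\ge j$ and
$s\le t\le t_k+1$. Choose $\delta\in(0,1)$ so that no particle of
$\Pi^j\cup\Pi_{10}$ arrives during $(t_k,t_k+\delta)$. Then
\begin{equation}\label{eq:still}
 |F^{j'}_{s,t}(i)-i|\le\varepsilon,\qquad t_k\le s\le t<t_k+\delta,\quad j'\ge j.
\end{equation}

Fix such $t$ and $j'$. List the slit maps of $F^{j'}_{t_k,t}$ in the order in
which they act, and let $(u_r,b_r)$ be the position and capacity of the $r$-th.
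Thus $|u_r|>10$. Let $\zeta_r$ be the image of $i$ under the first $r$ maps. By
\eqref{eq:still}, $|\zeta_r-i|\le\varepsilon$. Lemma \ref{lem:slit}(1) gives
$\im\zeta_r-\im\zeta_{r-1}\ge b_r/(4u_r^2)$, and hence
\[
 \sum_rb_r/u_r^2\le4\varepsilon .
\]
By Lemma \ref{lem:slit}(3), the $r$-th map is therefore holomorphic on
$\{|z|\le4\}$, is real at real points of this disk, and has derivative within
$3b_r/u_r^2$ of $1$ there.

Let $|z_0|<2$, and let $z_r$ be its orbit. As long as $|z_{r-1}|\le4$, we have
\[
 |(z_r-\zeta_r)-(z_{r-1}-\zeta_{r-1})|\le18\,b_r/u_r^2 .
\]
By induction, $|z_r-z_0|\le73\varepsilon<1/8$ for all $r$. So $F^{j'}_{t_k,t}$
extends holomorphically to $\{|z|<2\}$, is real at real points, and stays within
$1/8$ of the identity. By Vitali's theorem the same holds for $G=F_{t_k,t}$. In
particular $G(\xi_t)=0$ for some $\xi_t\in[-1/8,1/8]$, and $|G'|\le2$ on
$\{|z|\le1\}$.

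Near $0$, the map $F_{t_k}(z)=F_{t_k-}(i\sqrt{c_k-z^2})$ extends to an even
holomorphic function. So there is $K_0\ge2$ with $|F'_{t_k}(z)|\le K_0|z|$ for
$|z|\le1/K_0$. Since $F_t=F_{t_k}\circ G$, the claim holds with $K=4K_0$.
\end{proof}

Let $w$ be as in \eqref{eq:w}, and fix $T>0$. For integers $n$, define
\begin{equation}\label{eq:kappa}
 \kappa_n=\inf_{m=1,2,\dots}m^{1/\alpha}
 \Leb\big\{(t,x)\in(0,T]\times[n,n+1):\ w_t(x)\ge m\big\}.
\end{equation}
By (D4) this sequence is stationary, and $0\le\kappa_n\le T$. Suppose that some
particle has $t_k<T$ and $x_k\in(1/4,3/4)$. By Lemma \ref{lem:tip}, for almost
every $t\in(t_k,t_k+\delta)$ we have $w_t\ge m$ on the interval
$\{|x-\xi_t|\le m^{-1/\alpha}/K\}$, which lies in $(0,1)$. Hence
$\kappa_0\ge2\min(\delta,T-t_k)/K>0$. Such a particle exists with positive
probability, so
\begin{equation}\label{eq:positive}
 \E\kappa_0>0 .
\end{equation}

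\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
Suppose that $\alpha\ge1$ and that a process as above exists. Consider the
predictable set
\[
 A=\{(t,x)\in(0,T]\times\R:\ w_t(x)\ge|x|\}.
\]
Taking $m=n+1$ in \eqref{eq:kappa}, we get
\[
 \Leb(A)\ge\sum_{n\ge0}\frac{\kappa_n}{(n+1)^{1/\alpha}}
 \ge\sum_{n\ge0}\frac{\kappa_n}{n+1}.
\]
By Birkhoff's theorem and \eqref{eq:positive}, the averages of $\kappa_n$ have a
positive limit with positive probability. On that event, summation by parts
shows that $\Leb(A)=\infty$. By Lemma \ref{lem:bc}, the set $A$ then almost
surely contains infinitely many arrivals. By (D3), each of them has
$c_k\ge|x_k|$. This contradicts Lemma \ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Finiteness for $q<1/\alpha$ follows from \eqref{eq:moment}, using $c^q\le1+c$
when $q<1$. By the compensation formula and \eqref{eq:kappa},
\[
 \E\,\#\{k:\ t_k\le T,\ 0\le x_k\le1,\ c_k\ge m\}\ge m^{-1/\alpha}\,\E\kappa_0,
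 \qquad m=1,2,\dots
\]
For $q\ge1/\alpha$ the series $\sum_mm^{q-1-1/\alpha}$ diverges. By
\eqref{eq:positive}, the $q$-th moment is then infinite.
\end{proof}

\appendix
\section{Probabilistic tools}\label{app}

\begin{theorem}[Ergodic Hilbert transform \cite{Cot55,Cal68}]\label{thm:cotlar}
Let $1<q<\infty$, and let $(X_j)_{j\in\mathbb Z}$ be a stationary sequence with
$\E|X_0|^q<\infty$. Then $H_n=\sum_{0<|j|\le n}X_j/j$ converges almost surely,
and $\E\sup_n|H_n|^q\le C(q)\,\E|X_0|^q$.
\end{theorem}

We also use three standard facts.
\begin{enumerate}[label=(\alph*)]
\item Let $1\le q\le2$, and let $M$ be a purely discontinuous martingale in a
separable Hilbert space, with $M(0)=0$. The Burkholder--Davis--Gundy inequality
(see \cite{MR16}) and $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^q}$ give
\begin{equation}\label{eq:bdg}
 \E\sup_{t\le T}\|M(t)\|^q\le C(q)\,\E\sum_{t\le T}\|M(t)-M(t-)\|^q .
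\end{equation}
\item Suppose that $X^n=Y^n_R+A^n_R+M^n_R$ for every $R\in\N$, where
$(Y^n_R)_n$ is tight in the Skorokhod space and $(A^n_R)_n$ is tight in the
space of continuous functions. If
$\lim_R\limsup_n\P(\sup_{t\le T}|M^n_R(t)|>\varepsilon)=0$ for all
$T,\varepsilon>0$, then $(X^n)$ is tight in the Skorokhod space
\cite[VI.3.32 and VI.3.33]{JS03}.
\item An adapted point process on $(0,\infty)\times\R$ with distinct times and
compensator $dt\,dx$ is a Poisson process of intensity $1$, and its points after
time $t$ are independent of $\G_t$ \cite[II.4.8]{JS03}.
\end{enumerate}

The last tool is a form of L\'evy's conditional Borel--Cantelli lemma.

\begin{lemma}\label{lem:bc}
Let the arrivals be as in \textup{(D1)}, and let $A\subset(0,T]\times\R$ be a
predictable random set. Almost surely on the event $\{\Leb(A)=\infty\}$, the set
$A$ contains infinitely many arrivals.
\end{lemma}

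\begin{proof}
Let $N_R(t)$ be the number of arrivals in $A\cap((0,t]\times[-R,R])$, and let
$\Lambda_R(t)$ be the Lebesgue measure of this set. The process
$\exp(-N_R(t)+(1-e^{-1})\Lambda_R(t))$ is a nonnegative local martingale, so its
value at time $T$ has mean at most $1$. If $\Leb(A)=\infty$ and $A$ contains
finitely many arrivals, this value tends to infinity with $R$. By Fatou's lemma,
that event has probability zero.
\end{proof}

\end{document}
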